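\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\tL}{\tilde{\mathcal L}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\iet}{\mathsf E}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\BV}{\mathrm{BV}}

\title[Conditional large deviations]{The full range of conditional large deviations in open dynamical systems}
\author{Claude}
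\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkhoff averages of an open random dynamical system, conditioned on survival, are known to satisfy a large deviation principle near their mean when the open transfer operators have a uniform spectral gap. We prove the quenched principle on the whole real line for systems with shadowing, including smooth maps that expand on average. No spectral gap, mixing or smallness of the hole is needed, and in any strictly nested family of random holes at most countably many are excluded. Exceptions do occur: the full principle fails for a two-branch affine map with an arbitrarily small hole and a spectral gap. Near the mean, we show that a tempered spectral gap suffices on all the usual function spaces.
\end{abstract}

\maketitle

\section{Introduction}

In an open dynamical system an orbit is followed only until it falls into a hole, so the statistics available at time $N$ are those of the orbits still alive. Atnip, Froyland, Gonz\'alez-Tokman, Nakano and Vaienti \cite{AFGNV} recently proved limit theorems for these conditioned ensembles $\zeta_{\om,N}$. Their conditional large deviation principle \cite[Theorem F]{AFGNV} states that the Birkhoff sums of a centred observable $f$ satisfy
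\begin{equation}\label{eq:F}
\lim_{n\to\infty}\sup_{N\ge n}\Big|\frac1n\log\zeta_{\om,N}(S_{\om,n}f>n\delta)+c(\delta)\Big|=0,\qquad 0\le\delta<\delta_0,
\end{equation}
with a non-random strictly convex function $c$. The proof is perturbative, and this imposes two restrictions. The number $\delta_0$ is small and unspecified. Moreover, the spectral gap must be uniform in $\om$, which in the random examples of \cite{AFGNV} is obtained by making the holes small.

We address both restrictions. Theorem~\ref{A} gives the conditional principle on the whole line for systems with a shadowing property, with arbitrary ergodic driving and holes of any size and shape. It holds for all but countably many holes of a nested family. The rate function may be non-convex and may depend on $\lim N/n$, so it cannot be obtained from the G\"artner--Ellis theorem. One might hope that no hole has to be excluded, at least in the presence of a spectral gap. Theorem~\ref{B} disproves this by an example satisfying every hypothesis of \cite[Theorem F]{AFGNV}. Theorem~\ref{C} proves \eqref{eq:F} itself under the tempered spectral gap that \cite{AFGNV} uses for the law of large numbers, together with a growth condition that is automatic on the function spaces considered there.

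For closed systems with specification or mixing, full large deviation principles are classical; see \cite{Young} and, for random environments, \cite{Kifer,Sepp}. The local spectral method for random maps is developed in \cite{DFGV}. Dragi\v cevi\'c and Sedro \cite{DS} extend it to closed systems with a non-uniform gap, for observables scaled down by a tempered random variable. Theorem~\ref{C} needs no scaling.

A hole usually destroys irreducibility, and the closest precedents for Theorem~\ref{A} concern reducible homogeneous Markov chains. Non-convex rate functions appear in \cite{Din}. Daures \cite{Dau} gives a subadditive proof by cutting and rejoining trajectories, as we do, and surveys the earlier results. Demers and Wright \cite{DW} show that the escape rate of an Anosov surface diffeomorphism exists, with countably many exceptions, along suitable monotone families of holes; we use monotonicity in the same way. Mixing countable Markov chains without a large deviation principle are constructed in \cite{BJV,BD}. In Theorem~\ref{B} the closed system is a Bernoulli shift on two symbols, and the failure is caused by the hole alone.

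Section~\ref{s:set} describes the setting, Section~\ref{s:res} states the results and Section~\ref{s:ex} gives examples. After the preparations of Section~\ref{s:pre}, the three theorems are proved in Sections~\ref{s:A}--\ref{s:C}.

\section{Open random dynamical systems}\label{s:set}

\subsection{Conditioned measures}
Let $\sg$ be an invertible ergodic measure-preserving map of a complete probability space $(\Om,\mathcal F,m)$. Let $X_\om$ be a closed random subset of a compact metric space $(\Xi,d)$, carrying a random probability measure $\nu_{\om,c}$. We consider maps $T_\om:X_\om\to X_{\sg\om}$ and holes $H_\om\subset X_\om$, both jointly measurable in $(\om,x)$. Put $T^j_\om=T_{\sg^{j-1}\om}\circ\dots\circ T_\om$ and
\[
X_{\om,N}=\{x\in X_\om:T^j_\om x\notin H_{\sg^j\om}\text{ for }0\le j\le N\},\qquad
S_{\om,n}f=\sum_{j=0}^{n-1}f_{\sg^j\om}\circ T_\om^j .
\]
For a random probability measure $\zeta$ we write $\zeta_{\om,N}=\zeta_\om(\,\cdot\mid X_{\om,N})$, and $\nu_{\om,N}$ when $\zeta=\nu_c$. Observables are real-valued, and $F$ always denotes a bound for $|f|$.

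\subsection{Shadowing and nested holes}
A function on $\Om\times\Xi$ is \emph{regular} if it is measurable and bounded and its fibre functions are equicontinuous. Let $(H^r)_{r\in J}$ be holes indexed by an open interval, with surviving sets $X^r_{\om,N}$. Let $B_{\om,N}(x,\eps)$ be the set of $x'\in X_\om$ with $d(T^j_\om x,T^j_\om x')\le\eps$ for $0\le j\le N$. Theorem~\ref{A} uses three conditions.

\begin{itemize}
\item[(H)] \emph{Strict nesting.} For $r<r'$ there is $\eps>0$ such that, almost surely, every point of $X_\om$ within distance $\eps$ of $H^r_\om$ lies in $H^{r'}_\om$. Each $X^r_{\om,N}$ is almost surely nonempty.
\item[(S)] \emph{Shadowing.} For $r\in J$ and $\eps>0$ there are $\rho>0$ and a set $E\subset\Om$ of positive measure with the following property for a.e.\ $\om$. If points $x_j\in X_{\sg^j\om}\setminus H^r_{\sg^j\om}$, $0\le j\le N$, satisfy
\[
d(T_{\sg^j\om}x_j,x_{j+1})\le\rho\,\one_E(\sg^{j+1}\om)\qquad(0\le j<N),
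\]
then some $x\in X_\om$ has $d(T^j_\om x,x_j)\le\eps$ for $0\le j\le N$.
\item[(V)] \emph{Volume estimate.} There is a regular function $v$ such that, for each $r\in J$ and each small $\eps>0$, almost surely
\[
\limsup_{N\to\infty}\frac1N\sup_{x\in X^r_{\om,N}}\big|\log\nu_{\om,c}(B_{\om,N}(x,\eps))-S_{\om,N}v(x)\big|\le\beta(\eps).
\]
Here $\beta$ may depend on $r$, and $\beta(\eps)\to0$ as $\eps\to0$.
\end{itemize}
In (S), jumps occur only during visits to $E$. This is weaker than ordinary shadowing and allows non-uniform expansion.

\subsection{Open transfer operators}
By the \emph{spectral gap condition} (G) we mean the following part of the hypotheses of \cite[Sections 2--3]{AFGNV}. A random variable $C$ is \emph{tempered} if $n^{-1}\log|C_{\sg^n\om}|\to0$ almost surely as $n\to\infty$.

There is a Banach space $\cB\ni\one$ of Borel functions on $\Xi$ with $\|hh'\|\le C_0\|h\|\|h'\|$ and $\|h\|_\infty\le C_0\|h\|$. It contains $\one_{X_{\om,0}}$, whose norm is tempered. For a positive weight $g$, the operators $\cL_{\om,c}h(x)=\sum_{T_\om y=x}g_\om(y)h(y)$ are uniformly bounded on $\cB$ and satisfy $\nu_{\sg\om,c}(\cL_{\om,c}h)=\lambda_{\om,c}\nu_{\om,c}(h)$ for bounded Borel $h$, with $\lambda_{\om,c}>0$. The open operator $\cL_\om h=\cL_{\om,c}(h\one_{X_{\om,0}})$ has norm at most $K_\om$, a finite random variable.

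Furthermore, there are random elements $\lambda_\om>0$, $\phi_\om\in\cB$ and $\nu_{\om,\infty}\in\cB^*$, with $\log\lambda\in L^1(m)$ and $\nu_{\om,c}(\phi_\om)$ tempered, such that $\tL_\om=\lambda_\om^{-1}\cL_\om$ satisfies
\[
\tL_\om\phi_\om=\phi_{\sg\om},\qquad \nu_{\sg\om,\infty}\circ\tL_\om=\nu_{\om,\infty},\qquad \nu_{\om,\infty}(\phi_\om)=\nu_{\om,\infty}(\one)=1 .
\]
Finally, for some $\kappa\in(0,1)$ and some tempered $D$,
\begin{equation}\label{eq:gap}
\|\tL^n_\om h-\nu_{\om,\infty}(h)\phi_{\sg^n\om}\|\le D_{\sg^n\om}\kappa^n\|h\| .
\end{equation}

We put $\eta_{\om,\infty}(h)=\nu_{\om,\infty}(h\phi_\om)$. The class $\cP_{\cB,+}$ consists of the random probability measures $\psi_\om\nu_{\om,c}$ with $\psi_\om\in\cB$, $\psi_\om\ge0$ and $\nu_{\om,\infty}(\psi_\om)>0$.

The limit law condition (LL) of \cite{AFGNV} adds four requirements to (G): essential boundedness of $D$ and $K/\lambda$; a measurability condition on the operators; a Lasota--Yorke inequality with a compact embedding; and essential boundedness of $\|\one_{X_{\om,0}}\|$ and $1/\nu_{\om,c}(\phi_\om)$. We use instead:
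\begin{itemize}
\item[(N)] Either $\log^+K\in L^1(m)$, or $\|hh'\|\le C(\|h\|_\infty\|h'\|+\|h\|\|h'\|_\infty)$ on $\cB$.
\end{itemize}
The first alternative follows from (LL). The second holds for $\BV$, for H\"older spaces and for the oscillation spaces of \cite[Section 6]{AFGNV}. On these spaces (N) is therefore no restriction.

\section{Main results}\label{s:res}

\subsection{The whole line}
Probability measures $\xi_n$ on $\R$ satisfy the \emph{large deviation principle} with a lower semicontinuous rate function $I:\R\to[0,\infty]$ if, for every Borel set $A$,
\[
-\inf_{\operatorname{int}A}I\le\liminf_{n\to\infty}\frac1n\log\xi_n(A)\le\limsup_{n\to\infty}\frac1n\log\xi_n(A)\le-\inf_{\overline A}I .
\]

\begin{thmx}[Full Conditional Large Deviation Principle]\label{A}
Assume {\rm(H)}, {\rm(S)} and {\rm(V)}, and let $f$ be regular. There is a countable set $\mathcal E\subset J$ such that the following holds for each hole $H^r$ with $r\notin\mathcal E$.
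\begin{enumerate}
\item There are non-random rate functions $I_t$, $1\le t<\infty$, with the following property for a.e.\ $\om$. If $d\zeta_\om/d\nu_{\om,c}$ is bounded away from $0$ and $\infty$, $N_n\ge n$ and $N_n/n\to t$, then the laws of $S_{\om,n}f/n$ under $\zeta_{\om,N_n}$ satisfy the large deviation principle with rate function $I_t$.
\item If {\rm(G)} and {\rm(N)} hold for $H^r$ and $f\in L^\infty(\Om,\cB)$, the same is true for $t=\infty$.
\end{enumerate}
If $\mathcal F$ is countably generated modulo null sets, $\mathcal E$ can be chosen independently of $f$.
\end{thmx}

In particular, $n^{-1}\log\zeta_{\om,N_n}(S_{\om,n}f>n\delta)\to-\inf_{y\ge\delta}I_t(y)$ at every continuity point $\delta\in\R$ of this monotone function.

The next theorem shows that the exceptional set is needed, and that the restriction $\delta<\delta_0$ cannot be removed under the hypotheses of \cite{AFGNV}. For a deterministic system and a centred $f$, their variance is
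\[
\Sigma^2(f)=\eta_\infty(f^2)+2\sum_{k\ge1}\nu_\infty\big(f\,\tL^k(\phi f)\big).
\]

\begin{thmx}[Exceptional Holes]\label{B}
Let $Tx=3x$ on $[0,\frac13)$ and $Tx=(3x-1)/2$ on $[\frac13,1]$. Take $g=1/T'$, $\nu_c=\Leb$ and $\cB=\BV$. There is an integer $K_0$ such that, for every $\eps>0$, one can find a hole $H$ and $f\in C^\infty([0,1])$ with these properties.
\begin{enumerate}
\item $H$ is a union of at most $K_0$ intervals, and $\Leb(H)<\eps$.
\item Condition {\rm(LL)} holds, $\eta_\infty(f)=0$ and $\Sigma^2(f)>0$.
\item For every $\delta$ in a nonempty open subinterval of $(0,\infty)$, the sequence $n^{-1}\log\nu_n(S_nf>n\delta)$ has no limit.
\end{enumerate}
Consequently the laws of $S_nf/n$ under $\nu_n$ satisfy no large deviation principle.
\end{thmx}

\subsection{Near the mean}

\begin{thmx}[Local Principle under a Tempered Gap]\label{C}
Assume {\rm(G)} and {\rm(N)}. Let $f\in L^\infty(\Om,\cB)$ satisfy $\eta_{\om,\infty}(f_\om)=0$ almost surely.
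\begin{enumerate}
\item There are $\theta_0>0$ and a non-random convex $C^1$ function $\Lambda$ on $(-\theta_0,\theta_0)$, with $\Lambda(0)=\Lambda'(0)=0$, such that for every $\zeta\in\cP_{\cB,+}$, a.e.\ $\om$ and all $|\theta|<\theta_0$,
\[
\lim_{n\to\infty}\sup_{N\ge n}\Big|\frac1n\log\zeta_{\om,N}(e^{\theta S_{\om,n}f})-\Lambda(\theta)\Big|=0 .
\]
\item Suppose also that almost surely
\begin{equation}\label{eq:nd}
\lim_{n\to\infty}\ \sup_{a\in\R}\nu_{\om,n}(|S_{\om,n}f-a|\le1)=0 .
\end{equation}
Then there are $\delta_0>0$ and a non-random, continuous, strictly convex $c:(-\delta_0,\delta_0)\to[0,\infty)$ with $c(0)=0$ such that \eqref{eq:F} holds for every $\zeta\in\cP_{\cB,+}$ and a.e.\ $\om$.
\end{enumerate}
\end{thmx}

Condition \eqref{eq:nd} replaces the positivity of the variance, since the series defining the variance need not converge under (G). Under (LL) and $\Sigma^2(f)>0$, it follows from the conditional central limit theorem \cite[Theorem E]{AFGNV}. Thus Theorem~\ref{C} contains \cite[Theorem F]{AFGNV}. We do not know whether (N) can be omitted for an arbitrary Banach algebra.

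\section{Examples}\label{s:ex}

\subsection{Maps expanding on average}
Let $T_\om$ be $C^1$ local diffeomorphisms of a closed connected Riemannian manifold, all injective on balls of a fixed radius, and let $\nu_c$ be normalised volume. Suppose that $v=-\log|\det DT|$ is regular and that $\|DT_\om^{-1}\|\le\gamma_\om$, where $\log\gamma$ is integrable with negative mean. Write $\gamma_j=\gamma_{\sg^j\om}$.

By lifting a geodesic, any $x'$ has a preimage within $\gamma_\om d(T_\om x,x')$ of $x$. For suitable $C,a>0$, the set $E=\{\gamma_{-k}\cdots\gamma_{-1}\le Ce^{-ak}\text{ for all }k\ge1\}$ has positive measure. Pulling back $x_N$ along a sequence as in (S) gives an orbit within $C\rho/(e^a-1)$ of it. Hence (S) holds.

For small $\eps$, the map $T^N_\om$ is injective on $B_{\om,N}(x,\eps)$. The image contains a ball of radius $\eps/\max_{0\le j\le N}(\gamma_j\cdots\gamma_{N-1})=\eps e^{-o(N)}$, so a change of variables gives (V).

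Theorem~\ref{A} therefore applies to every family satisfying (H). For instance, $H^r_\om$ may be the $r$-neighbourhood of an arbitrary random set, as long as some orbits survive.

\subsection{Subshifts and interval maps}\label{s:sft}
Conditions (S) and (V) hold for a mixing subshift of finite type with a Gibbs measure. A random hole made of cylinders of a fixed length, with nonempty surviving sets, satisfies (H) as a constant family. Such a hole is never exceptional.

Random interval maps with a fixed number of full branches, uniform expansion and uniform $C^2$ bounds are covered by coding. The coding maps are equicontinuous, so regular observables and nested families lift to the full shift, and bounded distortion gives (V) for Lebesgue measure.

This includes the map of Theorem~\ref{B}. Its hole is the member $H^0$ of a nested family: for small $r>0$, take $H^r=\{d(\cdot,H)<r\}$ and $H^{-r}=\{d(\cdot,H^c)>r\}$. For this family $0\in\mathcal E$.

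\subsection{A non-convex rate function}
Take the uniform Bernoulli shift on $\{1,2,3\}$ with hole $[13]\cup[23]\cup[31]\cup[32]$. Condition (G) holds on Lipschitz functions with $\lambda=2/3$ and $\phi=\one_{[1]\cup[2]}$. Let $f$ equal $-1,1,2$ on $[1],[2],[3]$. The set $X_N$ consists of $2^{N+2}$ cylinders over $\{1,2\}$ and the single cylinder $[3\cdots3]$. Hence
\[
I_t(y)=\tfrac{1+y}2\log(1+y)+\tfrac{1-y}2\log(1-y)\quad(|y|\le1),\qquad I_t(2)=t\log2,
\]
and $I_t=\infty$ elsewhere. So neither the convexity nor the uniformity in $N$ of \eqref{eq:F} extends to the whole line.

\section{Preliminaries}\label{s:pre}

\subsection{Clocks}
Let $E\subset\Om$ have positive measure. A \emph{clock in $E$} is a set $E'\subset E$ of positive measure with an integrable $R:E'\to\mathbb N$ such that $\tau\om=\sg^{R(\om)}\om$ is an invertible ergodic measure-preserving map of $E'$. We write $\E$ for the average over $E'$.

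Almost every $\sg$-orbit visits any full measure subset of $E'$, at positive and at negative times. Such a visit $t_0$ determines the \emph{ticks} $t_i$, $i\in\mathbb Z$, by $t_{i+1}-t_i=R_i:=R(\tau^i\sg^{t_0}\om)$. We have $t_i/i\to\E R$, and hence $\max_{0\le i\le n}R_i=o(n)$.

The following lemma is our substitute for irreducibility. It is a stationary analogue of the idempotent factorisations of semigroup theory \cite{Simon}.

\begin{lemma}\label{l:clock}
For every $k$ there is a clock in $E$ with $R\ge k$. Moreover, let $\mathbb M$ be a finite monoid and let $\mathsf b:E\to\mathbb M$ be measurable. Then there are an idempotent $\mathsf e\in\mathbb M$ and a clock in $E$ such that, for all $i<j$, the ordered product of $\mathsf b(\sg^l\om)$ over the visits $t_i\le l<t_j$ to $E$ equals $\mathsf e$.
\end{lemma}

\begin{proof}
Let $\sg_E$ be the first return map. Its $k$th power has finitely many ergodic components, and each is a clock by Kac's formula.

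Put $\mathsf b_{i,j}=\mathsf b(\sg_E^i\om)\cdots\mathsf b(\sg_E^{j-1}\om)$. The sets $\mathsf b_{0,j}\mathbb M$ and $\mathbb M\mathsf b_{-j,0}$ decrease with $j$. So there are $k$ and subsets $\mathbb M_1,\mathbb M_2$ such that
\[
E_1=\{\om\in E:\mathsf b_{0,j}\mathbb M=\mathbb M_1\text{ and }\mathbb M\mathsf b_{-j,0}=\mathbb M_2\text{ for all }j\ge k\}
\]
has positive measure. Let $(E_2,\tau_2)$ be an ergodic component of $\sg_{E_1}^k$. The product between any two of its ticks lies in $\mathbb G=\{g:g\mathbb M=\mathbb M_1,\ \mathbb Mg=\mathbb M_2\}$. This is an $\mathcal H$-class containing the product of two of its elements. By Green's theorem \cite[Theorem 2.2.5]{Howie}, such a class is a group. Let $\mathsf e$ be its identity.

Let $\mathsf g(\om)\in\mathbb G$ be the product over one step of $\tau_2$. The finite group extension $(\om,g)\mapsto(\tau_2\om,g\,\mathsf g(\om))$ has finitely many ergodic components. One of them meets $E_2\times\{\mathsf e\}$ in a set $E'\times\{\mathsf e\}$ of positive measure. The first return to this set is the required clock, and $R$ is integrable by Kac's formula.
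\end{proof}

\begin{lemma}\label{l:king}
Let $Y_{i,j}=Y_{0,j-i}\circ\tau^i$ be superadditive over a clock, with $|Y_{i,j}|\le C(t_j-t_i)$. Then there is a constant $s$ such that almost surely
\[
\max_{0\le i<j\le n}|Y_{i,j}-s(t_j-t_i)|=o(n).
\]
\end{lemma}

\begin{proof}
By Kingman's theorem, $Y_{0,j}/j$ converges to $\lim_k\E Y_{0,k}/k=:s\,\E R$. The upper bound follows from $Y_{i,j}\le Y_{0,j}-Y_{0,i}$. For the lower bound, cut $[i,j]$ into blocks of length $k$ and average over the $k$ phases:
\[
Y_{i,j}\ge\frac1k\sum_{l=i}^{j-k}Y_{l,l+k}-2C\max_{0\le l\le n}(t_{l+k}-t_l).
\]
By Birkhoff's theorem the right side is $(j-i)\E Y_{0,k}/k+o(n)$, uniformly in $i,j$. Now let $k\to\infty$.
\end{proof}

\subsection{Twisted operators}
Assume (G) and (N), and let $f\in L^\infty(\Om,\cB)$. For $z\in\mathbb C$ put $\tL^z_\om h=\tL_\om(e^{zf_\om}h)$. The iterates are $\tL_\om^{z,n}h=\tL^n_\om(e^{zS_{\om,n}f}h)$.

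\begin{lemma}\label{l:tw}
There are a finite random variable $b$, a tempered random variable $\Gamma$ and random numbers $a_N\to1$ such that, almost surely, for all $z\in\mathbb C$, $h\in\cB$ and $0\le n\le N$,
\begin{gather}
\|\tL^{z,n}_\om\|\le e^{b_\om(1+|z|)n},\label{eq:growth}\\
\big|a_N^{-1}\nu_{\om,N}(he^{zS_{\om,n}f})-\nu_{\sg^n\om,\infty}(\tL^{z,n}_\om h)\big|\le\Gamma_{\sg^{N+1}\om}\,\kappa^{N-n}\|\tL^{z,n}_\om h\|.\label{eq:hor}
\end{gather}
\end{lemma}

\begin{proof}
Multiplication by $e^{zf_\om}$ has norm at most $e^{C|z|}$. If $\log^+K\in L^1(m)$, then \eqref{eq:growth} follows from Birkhoff's theorem. In the other case of (N), with $M_\om=C\lambda_\om^{-1}e^{C|z|}$,
\[
\|\tL^z_\om h\|\le M_\om\big(\|h\|+\|\one_{X_{\om,0}}\|\,\|h\|_\infty\big),\qquad\|\tL^z_\om h\|_\infty\le M_\om\|h\|_\infty .
\]
Therefore $\|\tL^{z,n}_\om\|\le(1+C_0\sum_{j<n}\|\one_{X_{\sg^j\om,0}}\|)\prod_{j<n}M_{\sg^j\om}$, which again gives \eqref{eq:growth}.

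By conformality, with $\om'=\sg^{N+1}\om$,
\[
\nu_{\om,N}(he^{zS_{\om,n}f})=\frac{\nu_{\om',c}(\tL^{N+1-n}_{\sg^n\om}\tL^{z,n}_\om h)}{\nu_{\om',c}(\tL^{N+1}_\om\one)} .
\]
Put $\Gamma=C_0D/|\nu_c(\phi)|$ and $a_N=\nu_{\om',c}(\phi_{\om'})/\nu_{\om',c}(\tL^{N+1}_\om\one)$. Applying \eqref{eq:gap} to the denominator shows that it is nonzero and that $a_N\to1$. Applying it to the numerator gives \eqref{eq:hor}.
\end{proof}

Letting $N\to\infty$ in \eqref{eq:hor} shows that $\nu_{\om,\infty}$ is positive and that $|\nu_{\om,\infty}(h)|\le\|h\|_\infty$. It also shows that, for $h\ge0$ with $\nu_{\om,\infty}(h)>0$, the function $\theta\mapsto\log\nu_{\sg^n\om,\infty}(\tL^{\theta,n}_\om h)$ is convex and $Fn$-Lipschitz on $\R$.

\section{Proof of Theorem \ref{A}}\label{s:A}

\subsection{Comparison of two holes}
Let $\chi$ be a function on $[-F,F]$ with Lipschitz constant $L$, and let $V=\sup|v|$. For $t\ge1$ consider
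\[
\frac1n\log\int_{X^r_{\om,\lfloor tn\rfloor}}e^{n\chi(S_{\om,n}f/n)}\,d\nu_{\om,c}.
\]
Let $P^+(r,\chi,t)$ be the essential supremum of its upper limit, and $P^-(r,\chi,t)$ the essential infimum of its lower limit.

\begin{proposition}\label{p:key}
For $r<r'$ and $1\le t\le t'$ we have $P^-(r,\chi,t')>-\infty$ and
\[
P^+(r',\chi,t)\le P^-(r,\chi,t')+C_\chi(t'-t),\qquad C_\chi=V+2LF .
\]
\end{proposition}

\begin{proof}
Let $\eps$ be so small that all points within $2\eps$ of $H^r_\om$ lie in $H_\om^{r'}$. Let $\varpi$ bound the variation of $f_\om$ and $v_\om$ over distances at most $4\eps$, with $\varpi\to0$ as $\eps\to0$. Take $\rho\le\eps$ and $E$ from (S) for $r'$ and $\eps$, and take $\beta$ from (V) for $r$. Fix a finite Borel partition $\cA$ of $\Xi$ into cells of diameter at most $\rho$, and a finite $\eps$-dense set $\mathcal Y\subset[-F,F]$.

\smallskip
\emph{Step 1: paths and loops.} Let $u<u'$ be visits of the orbit of $\om$ to $E$. A \emph{path} on $[u,u')$ is a sequence $w=(x_j)_{u\le j<u'}$ with $x_j\in X_{\sg^j\om}\setminus H^{r'}_{\sg^j\om}$, subject to the following rule for $j<u'-1$. If $\sg^{j+1}\om\in E$, then $x_{j+1}$ and $T_{\sg^j\om}x_j$ lie in the same cell; otherwise they are equal. The path leads from the cell containing $x_u$ to the cell containing the image of $x_{u'-1}$. It is a \emph{loop at $a$} if both cells equal $a$. Put $f(w)=\sum_jf_{\sg^j\om}(x_j)$, and define $v(w)$ likewise.

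Record in a Boolean matrix which cells are joined by a path between consecutive visits to $E$. Paths can be split and concatenated at such visits, so products of these matrices describe longer paths. By Lemma~\ref{l:clock} there are a clock and a matrix $\mathsf e$ such that, for all $i<j$,
\begin{equation}\label{eq:e}
\text{there is a path from $a$ to $a'$ on $[t_i,t_j)$ if and only if }\mathsf e(a,a')=1 .
\end{equation}
We take $t_0\le0$. The matrices and the suprema below are measurable, because the projection to a complete probability space of a measurable subset of $\Om\times\Xi^k$ is measurable \cite[Theorem III.23]{CV}.

A family of paths on the same interval is \emph{separated} if any two members are more than $4\eps$ apart at some time. For $\mathsf e(a,a)=1$ and $y\in\mathcal Y$ put
\[
Z^{a,y}_{i,j}=\sup_{\mathcal W}\sum_{w\in\mathcal W}\exp\big(v(w)-L|f(w)-(t_j-t_i)y|\big),
\]
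where $\mathcal W$ runs over separated families of loops at $a$ on $[t_i,t_j)$. Concatenation shows that $\log Z^{a,y}_{i,j}$ is superadditive. A loop exists by \eqref{eq:e}, and separated paths visit different sequences of cells. Hence
\[
-C_\chi\le(t_j-t_i)^{-1}\log Z^{a,y}_{i,j}\le V+\log|\cA| .
\]
Lemma~\ref{l:king} gives constants $s(a,y)\ge-C_\chi$ such that almost surely
\begin{equation}\label{eq:Z}
\log Z^{a,y}_{i,j}=(t_j-t_i)s(a,y)+o(n)\quad\text{uniformly for }0\le t_i<t_j\le t'n .
\end{equation}

A \emph{route of length $t$} is a finite list $(a_q,y_q,\ell_q)_{q\le Q}$ in $\cA\times\mathcal Y\times(0,\infty)$ such that $\mathsf e(a_q,a_q)=1$ for all $q$, $\mathsf e(a_q,a_{q+1})=1$ for $q<Q$, $\sum_q\ell_q=t$, and $\sum_{q\le k}\ell_q=1$ for some $k$. Its \emph{value} is
\[
\chi\Big(\sum_{q\le k}\ell_qy_q\Big)+\sum_{q\le Q}\ell_q\,s(a_q,y_q).
\]
Let $p(t)$ be the supremum of these values. It is non-random. Appending a term with the same last cell shows that
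\begin{equation}\label{eq:p}
p(t')\ge p(t)-C_\chi(t'-t).
\end{equation}

\smallskip
\emph{Step 2: upper bound.} Let $N=\lfloor tn\rfloor$ and $x\in X^{r'}_{\om,N}$. We cut the orbit of $x$ in each of the windows $[0,n]$ and $[n,N]$. Start at the first tick $t_i$ of the window. Let $t_j$ be the last tick of the window at which the orbit is in the same cell as at $t_i$. If $j>i$, record the loop on $[t_i,t_j)$. Then restart at $t_{j+1}$.

Each cell is used at most once per window. We obtain at most $2|\cA|$ loops, at cells $a_q$ and on intervals $[t_{i_q},t_{j_q})$, which cover all but $o(n)$ of the times. Choose $y_q\in\mathcal Y$ within $\eps$ of the average of $f$ on the $q$th loop. Successive loops are joined by the orbit, so $\mathsf e(a_q,a_{q+1})=1$. After changing the numbers $(t_{j_q}-t_{i_q})/n$ by $o(1)$, we get a route of length $t$ with
\[
\chi(S_{\om,n}f(x)/n)\le\chi\Big(\sum_{q\le k}\ell_qy_q\Big)+L\eps+o(1).
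\]
All errors are uniform in $x$. Since $X^{r'}_{\om,N}\ne\emptyset$, routes exist, and $p(t)>-\infty$.

The number of types $(a_q,y_q,i_q,j_q)_q$ is polynomial in $n$. Fix one. Among the loops at $a_q$ on $[t_{i_q},t_{j_q})$ whose average is within $\eps$ of $y_q$, choose a maximal separated family $\mathcal W_q$. By \eqref{eq:Z},
\[
\sum_{w\in\mathcal W_q}e^{v(w)}\le\exp\big(n\ell_q(s(a_q,y_q)+L\eps)+o(n)\big).
\]
Label each $x$ of this type by members $w^q\in\mathcal W_q$ that stay within $4\eps$ of its loops, and by its cells at the $o(n)$ remaining times. The points with the same label as $x$ lie in $B_{\om,N}(x,8\eps)$. By (V), this set has measure at most
\[
\exp\Big(\sum_qv(w^q)+N(\varpi+\beta(8\eps))+o(n)\Big).
\]
Summing over labels and types gives
\begin{equation}\label{eq:up}
P^+(r',\chi,t)\le p(t)+L\eps+t\big(L\eps+\varpi+\beta(8\eps)\big).
\end{equation}

\smallskip
\emph{Step 3: lower bound.} Fix a route of length $t'$, and let $N=\lfloor t'n\rfloor$. Choose ticks $t_{i_q}<t_{j_q}$ in $[0,N]$ with
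\[
t_{i_1}=o(n),\qquad i_{q+1}=j_q+1,\qquad t_{j_q}=n(\ell_1+\dots+\ell_q)+o(n).
\]
Choose separated families $\mathcal W_q$ attaining at least half of $Z^{a_q,y_q}_{i_q,j_q}$.

By \eqref{eq:e}, any loops $w^q\in\mathcal W_q$ can be joined into one path. Adding loops at $a_1$ and $a_Q$ extends it to an interval containing $[0,N]$. Let $x$ be a point that $\eps$-shadows it on $[0,N]$. Every $x'\in B_{\om,N}(x,\eps)$ stays within $2\eps$ of the path. Thus this ball lies in $X^r_{\om,N}$, and the balls for different choices of $(w^q)$ are disjoint. By (V), the ball has measure at least
\[
\exp\Big(\sum_qv(w^q)-N(\varpi+\beta(\eps))-o(n)\Big).
\]
Its points satisfy
\[
n\chi\Big(\frac{S_{\om,n}f(x')}n\Big)\ge n\chi\Big(\sum_{q\le k}\ell_qy_q\Big)-L\sum_{q\le Q}|f(w^q)-(t_{j_q}-t_{i_q})y_q|-Ln\varpi-o(n).
\]
Sum over $(w^q)$, use \eqref{eq:Z}, and take the supremum over routes. This gives
\begin{equation}\label{eq:low}
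P^-(r,\chi,t')\ge p(t')-L\varpi-t'(\varpi+\beta(\eps))>-\infty .
\end{equation}
Combining \eqref{eq:p}--\eqref{eq:low} eliminates $p$. Letting $\eps\to0$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{A}(1)}
We use the countably many functions $\chi_{M,a}(y)=-M(y-a)^2$, with $M\in\{0,1,\dots\}$ and $a\in\mathbb Q$. For each such $\chi$ and each rational $t\ge1$, the function $r\mapsto P^+(r,\chi,t)$ is finite and non-increasing. Let $\mathcal E$ be the countable set of all discontinuities of these functions.

Fix $r\notin\mathcal E$. Letting $r'\downarrow r$ in Proposition~\ref{p:key} gives
\begin{equation}\label{eq:same}
P^+(r,\chi,t)\le P^-(r,\chi,t')+C_\chi(t'-t)\qquad\text{for rational }1\le t\le t'.
\end{equation}
Thus $P^+=P^-=:P(\chi,t)$ for rational $t$. This function is non-increasing and Lipschitz in $t$, so it extends continuously to $[1,\infty)$. If $N_n\ge n$ and $N_n/n\to t$, then eventually $\lfloor t_1n\rfloor\le N_n\le\lfloor t_2n\rfloor$, for rationals $t_1,t_2\ge1$ that can be taken arbitrarily close to $t$. Hence, on a single set of full measure,
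\begin{equation}\label{eq:lap}
\frac1n\log\nu_{\om,N_n}\big(e^{n\chi(S_{\om,n}f/n)}\big)\longrightarrow\Pi_t(\chi):=P(\chi,t)-P(0,t).
\end{equation}
Replacing $\nu$ by $\zeta$ changes the integral by a bounded factor. By uniform approximation, the limit exists for $\chi_{M,a}$ with any real $a$, and is continuous in $a$. Define
\[
I_t(a)=-\inf_M\Pi_t(\chi_{M,a}).
\]

Let $\xi_n$ be the law of $S_{\om,n}f/n$ under $\zeta_{\om,N_n}$, and let $U=(a-\delta,a+\delta)$. Then
\[
e^{-nM\delta^2}\xi_n(U)\le\xi_n(e^{n\chi_{M,a}})\le\xi_n(U)+e^{-nM\delta^2}.
\]
The first inequality gives $\lim_{\delta\to0}\limsup_n n^{-1}\log\xi_n(U)\le-I_t(a)$. If $I_t(a)<\infty$, the second, with $M\delta^2>I_t(a)$, gives $\liminf_n n^{-1}\log\xi_n(U)\ge-I_t(a)$. The latter is the lower bound for open sets. Since $\xi_n$ is supported on $[-F,F]$, the former gives the upper bound for closed sets by a finite covering.

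For the last assertion of the theorem, let $f,f'$ be regular and bounded by $F$. By Birkhoff's theorem, their values of $P^\pm$ differ by at most $L\int\|f_\om-f'_\om\|_\infty\,dm$. If $\mathcal F$ is countably generated modulo null sets, then $L^1(\Om,C(\Xi))$ is separable. For each integer $F$, take a countable dense family of regular functions bounded by $F$, and let $\mathcal E$ be the union of all their exceptional sets. Outside $\mathcal E$, inequality \eqref{eq:same} passes to every regular $f$. \qed

\subsection{Proof of Theorem \ref{A}(2)}
Fix $\chi=\chi_{M,a}$. The number $e^{n\chi(S/n)}$ is the mean of $e^{iu(S-na)}$ over a centred Gaussian variable $u$ of variance $2M/n$. Apply \eqref{eq:hor} with $h=\one$ and $z=iu$, multiply by $e^{-iuna}$ and average. By \eqref{eq:growth}, there are numbers $\Theta_n$, independent of $N$, such that
\[
\big|a_N^{-1}\nu_{\om,N}(e^{n\chi(S_{\om,n}f/n)})-\Theta_n\big|\le2\|\one\|\,\Gamma_{\sg^{N+1}\om}\,\kappa^{N-n}e^{(b_\om+Mb_\om^2)n}.
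\]
The integral on the left is at least $e^{-M(F+|a|)^2n}$, and $\Gamma$ is tempered. So there is $t_*=t_*(\om,\chi)$ such that the integral equals $(1+o(1))\Theta_n$, uniformly in $N\ge t_*n$. It follows that $\Pi_t(\chi)$ is constant for large $t$, and that \eqref{eq:lap} holds with this non-random constant when $N_n/n\to\infty$. The rest of the proof is unchanged. \qed

\section{Proof of Theorem \ref{B}}\label{s:B}

We place an interval exchange inside the surviving set. This uses the known correspondence between interval exchanges and piecewise affine contractions \cite{Pires}, here applied to inverse branches of $T$.

\subsection{An interval exchange}
By Keane \cite{Keane}, there is an interval exchange $\iet$ of $[0,1)$ that has all forward orbits dense and has two distinct ergodic probability measures. These measures differ on some interval $[0,c_*)$. Let $h$ be its indicator, and let $\alpha<\beta$ be the two means of $h$. Put
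\[
b_y(k)=\sum_{j=1}^kh(\iet^{-j}y).
\]
The set where $b_y(k)/k\to\alpha$ is nonempty and invariant, hence dense, and likewise for $\beta$. Each $y\mapsto b_y(k)$ is a right-continuous step function. By Baire's theorem, the points $p$ with
\begin{equation}\label{eq:osc}
\liminf_k b_p(k)/k\le\alpha<\beta\le\limsup_k b_p(k)/k
\end{equation}
form a residual set. Choose such a $p$ outside the orbits of $0$, of $c_*$ and of the discontinuities of $\iet$.

Let $\mathcal C\subset(0,1)$ consist of $p$, $c_*$ and the discontinuities. It cuts $[0,1)$ into left-closed intervals $I_1<\dots<I_d$. On $I_i$ the map $\iet$ is a translation and $h$ equals a constant $h_i$. Every $\iet^{-j}p$ with $j\ge1$ is interior to some $I_i$.

\subsection{The hole and the observable}
Code $T$ by the digits $0$ and $1$, which are independent under $\Leb$ with probabilities $1/3$ and $2/3$. For $L\ge d+6$ define words of length $L$ by
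\[
w_i=1\,1\,0^{d+1-i}\,1\,0\,(1-h_i)\,0^{L-d+i-6}\qquad(1\le i\le d).
\]
They increase lexicographically with $i$. In any concatenation of them, $11$ occurs only at the start of a word and $111$ does not occur. Their cylinders have lengths
\[
\Leb[w_i]=2^{-a-h_i},\qquad a=L\log_23-4\ge\tfrac32 .
\]

Let $\pi(y)$ be the point with digits $w_{i_0}w_{i_1}\cdots$, where $\iet^jy\in I_{i_j}$. Then $T^L\pi=\pi\iet$, and $\pi$ is non-decreasing. It is strictly increasing, because the orbit of any $y$ comes arbitrarily close to $p$ from the left and is then separated from the orbit of a given $y'>y$.

Let $U_i$ be the convex hull of $\pi(I_i)$. Its closure lies in the interior of $[w_i]$. Put
\[
U=\bigcup_iU_i,\qquad W=\bigcup_i[w_i],\qquad H=W\setminus(U\cap T^{-L}U).
\]
Since $T^L$ is affine on each $[w_i]$, the number of components of $H$ is bounded in terms of $d$. Also $\Leb(H)\le d2^{-a}$, which tends to $0$ as $L\to\infty$. This proves (1).

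Fix a smooth $f_0:[0,1]\to[0,1]$ supported in $[111]$ with $f_0(1)=1$. Put $M=L+2a+1$. Let $f_1$ be smooth, supported in $W$, and equal to $M+h_i$ on $U_i$. Our observable is
\[
f=f_*-\eta_\infty(f_*),\qquad f_*=f_0+f_1 .
\]

\subsection{Proof of Theorem \ref{B}(2)}
The set $X_{n-1}$ meets each $n$-cylinder in at most $1+K_0n$ intervals. Hence
\[
\operatorname{var}(\cL^nu)\le(3+2K_0n)(2/3)^n\operatorname{var}(u)+2(1+K_0n)\|u\|_1 .
\]
Moreover $\|\cL u\|_1\le\|u\|_1$ and $\|(\cL-\cL_c)u\|_1\le\Leb(H)\|u\|_\infty$. The closed operator has the simple eigenvalue $1$ and a spectral gap. These are the hypotheses of the Keller--Liverani theorem \cite{KL}, applied to small holes as in \cite{LMD}. It gives \eqref{eq:gap} for large $L$, with $D$ and $\kappa$ independent of $L$. It also gives, as $L\to\infty$, that $\lambda\to1$, that $\phi\to1$ in $L^1$ with bounded $\BV$ norm, and that $\nu_\infty\to\Leb$ in $\BV^*$. Together with the displayed inequality, this yields (LL).

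A surviving point of $W$ is in $W$ again every $L$ steps, so $\Leb(W\cap X_{Lk})\le(16d\,3^{-L})^k$. On the other hand $\Leb(X_n)\asymp\lambda^n$. For large $L$ it follows that $\nu_\infty(\one_W)=\lim_n\nu_n(W)=0$. By positivity, $f_1$ then contributes neither to the mean nor to any term of the variance.

The series for $\Sigma^2(f_0-\eta_\infty(f_0))$ has a geometric bound independent of $L$. It converges termwise to the series for the variance of $f_0$ in the closed Bernoulli system. That variance vanishes only if $f_0$ is cohomologous to a constant on the shift \cite{PP}, and this is excluded because $f_0$ takes different values at the two fixed points. So $\Sigma^2(f)>0$ for large $L$. We now fix such an $L$.

\subsection{Proof of Theorem \ref{B}(3)}
For $y\in(0,1)$ let $G_y=[\pi(y-),\pi(y))$, which may be empty. The sets $G_c$ with $c\in\mathcal C$ are the gaps between consecutive $U_i$, and they have positive length. Since $T^LU_i$ is the convex hull of $\pi(\iet I_i)$, we have $T^LU\setminus U\subset\bigcup_{c\in\mathcal C}G_c$. For the same reason, $U\cap T^{-L}G_y$ equals $G_{\iet^{-1}y}$ if $\iet^{-1}y$ is interior to some $I_i$, and is empty otherwise. Consider
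\[
G(c,s)=\{x:T^{Lj}x\in U\text{ for }0\le j<s,\ T^{Ls}x\in G_c\},\qquad c\in\mathcal C .
\]
By induction this set is either empty or has length $|G_c|\,2^{-as-b_c(s)}$, and it is nonempty for $c=p$. On it, $f_1(T^{Lj}x)=M+h(\iet^{j-s}c)$ for $0\le j<s$.

For $y\in(\alpha,\beta)$ and $n=Lk$ put
\[
A_k(y)=\{x\in X_n:S_nf_*(x)>k(M+y)\}.
\]

\emph{Lower bound.} We have $G(p,k+2)\subset X_n$, and on this set $S_nf_*=Mk+b_p(k+2)-b_p(2)$. The sequence $b_p(k+2)-b_p(2)-ky$ has increments at most $1$. By \eqref{eq:osc} it changes sign infinitely often, so it lies in $(0,1]$ infinitely often. Therefore
\begin{equation}\label{eq:Blow}
\limsup_{k\to\infty}k^{-1}\log_2\Leb A_k(y)\ge-(a+y).
\end{equation}

\emph{Upper bound.} Let $x\in A_k(y)$. Since $f_0\le1$ and $M>L$, the orbit of $x$ enters $W$ at some first time $u<n$. Put $l=\lceil(n-u)/L\rceil$, so that $l\le k$ and $u<L(k-l+1)$. Avoiding $H$ before time $n$ forces $T^{u+Lj}x\in U$ for $0\le j\le l$. The points that stay in $U$ forever under $T^L$ form a null set. So, almost everywhere, $T^ux\in G(c,s)$ for some $c\in\mathcal C$ and $s>l$. Then
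\[
k(M+y)<S_nf_*(x)\le L(k-l+1)+Ml+b_c(s).
\]
Thus $\Delta:=b_c(s)-ky$ satisfies $\Delta>(2a+1)(k-l)-L$. In particular $|\Delta|\le\Delta+2L$, so
\[
|b_c(k)-ky|\le\Delta+2L+(k-l)+(s-l).
\]
Using these two inequalities in turn,
\begin{align*}
as+b_c(s)-k(a+y)&=a(s-l)-a(k-l)+\Delta\\
&\ge a(s-l)+\tfrac12(\Delta+k-l-L)\\
&\ge(s-l)+\tfrac12|b_c(k)-ky|-\tfrac32L .
\end{align*}
Lebesgue measure is $T$-invariant. Summing over the possible $u$, $c$ and $s$ gives
\begin{equation}\label{eq:Bup}
k^{-1}\log_2\Leb A_k(y)\le-(a+y)-\tfrac12\min_{c\in\mathcal C}|b_c(k)/k-y|+o(1).
\end{equation}

Choose a sequence of $k$ along which $b_c(k)/k$ converges to some $y_c$ for every $c\in\mathcal C$. If $y\in(\alpha,\beta)$ differs from these finitely many numbers, then \eqref{eq:Blow} and \eqref{eq:Bup} show that $k^{-1}\log\Leb A_k(y)$ has no limit. Since $n^{-1}\log\Leb(X_n)\to\log\lambda$, item (3) follows with $\delta=(M+y)/L-\eta_\infty(f_0)>0$. \qed

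\begin{remark}
Theorem~\ref{A} does not extend to all piecewise affine expanding maps. Take an interval $H'$ in the interior of $H$, and redefine $T$ on $H$ to be piecewise affine and expanding with $TH\subset H'$. For every hole between $H'$ and $H$, the new $n$th surviving set lies between $X_n$ and $X_{n-1}$, and the sums $S_nf_*$ on it are unchanged. The upper bound above used only $x\in X_{n-1}$. So the principle fails for a whole interval of nested holes.
\end{remark}

\section{Proof of Theorem \ref{C}}\label{s:C}

We separate time into good and bad blocks, as in \cite{Buzzi}. Positivity controls the normalising constants on the bad blocks, so no multiplicative ergodic theorem is needed.

\subsection{Contraction}
Choose a constant $b\ge1$ such that $E=\{b_\om\le b,\ D_\om\le b,\ \|\phi_\om\|\le b\}$ has positive measure. Put
\[
\eps_*=\frac1{2e(1+4bC_0)},\qquad\gamma=2b+F+\log(1+4bC_0).
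\]
Take a clock in $E$ with $b\kappa^R\le\eps_*/4$. For now let $\om\in E'$ and $t_0=0$. Write $\nu_i$ and $\phi_i$ for $\nu_\infty$ and $\phi$ at the $i$th tick. For real $|\theta|\le1$ put
\[
A_{i,j}=\tL^{\theta,t_j-t_i}_{\sg^{t_i}\om},\qquad\cP_i=\{u\in\cB:u\ge0,\ \nu_i(u)=1\},\qquad\Phi_{i,j}u=\frac{A_{i,j}u}{\nu_j(A_{i,j}u)} .
\]
We abbreviate $A_i=A_{i,i+1}$ and $\Phi_i=\Phi_{i,i+1}$. For $u,u'\in\cP_i$ we have
\begin{gather}
\|A_{i,j}\|\le e^{2b(t_j-t_i)},\qquad|\log\nu_j(A_{i,j}u)|\le|\theta|F(t_j-t_i),\label{eq:crude}\\
\Phi_{i,j}u-\Phi_{i,j}u'=\frac{A_{i,j}(u-u')-\nu_j(A_{i,j}(u-u'))\,\Phi_{i,j}u'}{\nu_j(A_{i,j}u)} .\label{eq:diff}
\end{gather}

Call block $i$ \emph{short} if $R_i\le R_*$. Put $y_i=-1$ for short blocks and $y_i=\gamma R_i$ otherwise. Following Loynes' construction of a stationary queue \cite{Loynes}, let
\[
Q_j=\sup_{i\le j}\sum_{l=i}^{j-1}y_l,\qquad\text{so that}\quad Q_{j+1}=\max(Q_j+y_j,0).
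\]
Put $z_i=-1$ if block $i$ is short and $Q_i=0$, and $z_i=\gamma R_i$ otherwise.

For large $R_*$ we have $\E y_0<0$, so only finitely many of the sums defining $Q_0$ are positive. These sums are non-increasing in $R_*$, and each becomes nonpositive eventually. Hence, almost surely, $Q_0=0$ for all large $R_*$. By dominated convergence we can fix $R_*$ with $\E y_0\le\E z_0<0$. The zeros of $Q$ then have positive density.

Choose $0<\theta_0\le1$ with $e^{\theta_0FR_*}\le2$ and $2\theta_0e^{2bR_*}\le\eps_*/4$. From now on $|\theta|\le\theta_0$. On a short block, \eqref{eq:gap}, \eqref{eq:growth} and the Schwarz lemma give
\[
\|A_ih-\nu_i(h)\phi_{i+1}\|\le\tfrac12\eps_*\|h\|.
\]
So $\|\Phi_iu\|\le2b+\eps_*\|u\|\le\max(4b,\|u\|/e)$ for $u\in\cP_i$. Using \eqref{eq:crude} on the other blocks, induction gives
\begin{equation}\label{eq:norm}
\log^+\frac{\|\Phi_{i,j}u\|}{4b}\le\max\Big(Q_j,\ \log^+\frac{\|u\|}{4b}+\sum_{l=i}^{j-1}y_l\Big).
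\end{equation}

We claim that if $i<j$, $Q_i=Q_j=0$, and $u,u'\in\cP_i$ have norm at most $4b$, then
\begin{equation}\label{eq:contr}
\|\Phi_{i,j}u-\Phi_{i,j}u'\|\le e^{z_i+\dots+z_{j-1}}\|u-u'\| .
\end{equation}
By \eqref{eq:norm}, the images have norm at most $4b$ at every later zero of $Q$. So it suffices to treat consecutive zeros. If block $i$ is short, then $j=i+1$, and \eqref{eq:diff} gives the factor $\eps_*(1+4bC_0)\le e^{-1}$. Otherwise $z_l=\gamma R_l$ for $i\le l<j$, and the claim follows from \eqref{eq:crude} and \eqref{eq:diff}.

By \eqref{eq:norm} and \eqref{eq:contr}, the limit $u_j^\theta=\lim_{i\to-\infty}\Phi_{i,j}\one$ exists uniformly in $\theta$ when $Q_j=0$. By \eqref{eq:diff} it then does so for every $j$. It is continuous in $\theta$, and
\[
\Phi_ju^\theta_j=u^\theta_{j+1},\qquad\|u_j^\theta\|\le4be^{Q_j},\qquad u^0_j=\phi_j .
\]

The same two estimates show that $\|\Phi_{0,j}u-u_j^\theta\|$ decays exponentially along the zeros of $Q$, uniformly in $\theta$ and in $u$ in bounded subsets of $\cP_0$. The time since the last zero before $j$ is $o(j)$, so by \eqref{eq:crude} and \eqref{eq:diff} the decay is exponential along all $j$. Consequently
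\begin{equation}\label{eq:prod}
\frac{\nu_j(A_{0,j}u)}{\nu_j(A_{0,j}u_0^\theta)}=\prod_{i=0}^{j-1}\frac{\nu_{i+1}(A_i\Phi_{0,i}u)}{\nu_{i+1}(A_iu_i^\theta)}
\end{equation}
converges to a positive limit, with the same uniformity. Indeed, the factors are positive and tend to $1$ exponentially fast, since $R_i=o(i)$.

\subsection{Proof of Theorem \ref{C}(1)}
Put $q_\theta=\log\nu_1(A_0u_0^\theta)$. By \eqref{eq:hor} and the construction of $u_0^\theta$, this is a limit of measurable functions, and $|q_\theta|\le FR$. Let $\Lambda(\theta)=\E q_\theta/\E R$. For $h\ge0$ in $\cB$ with $\nu_0(h)>0$, \eqref{eq:prod} gives
\begin{equation}\label{eq:add}
\log\nu_j(A_{0,j}h)=\sum_{i=0}^{j-1}q_\theta\circ\tau^i+O(1)=t_j\Lambda(\theta)+o(j).
\end{equation}

Now take a typical $\om\in\Om$, with $t_0\ge0$, and let $\psi_\om$ be the density of $\zeta_\om$. We apply \eqref{eq:add} to $h=\tL^{\theta,t_0}_\om\psi_\om$. Given $0<\eps<1/2$ and $n$ large, choose a tick $s=t_j\in[(1-2\eps)n,(1-\eps)n]$ with $Q_j=0$. Then $\|\Phi_{0,j}h\|\le4b$, and $N-s\ge\eps N$ for all $N\ge n$. By \eqref{eq:hor},
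\[
\zeta_{\om,N}(e^{\theta S_{\om,s}f})=(1+o(1))\frac{\nu_j(A_{0,j}h)}{\nu_{\om,\infty}(\psi_\om)}\qquad\text{uniformly in }N\ge n .
\]
Since $|S_{\om,n}f-S_{\om,s}f|\le2\eps Fn$, letting $\eps\to0$ proves the asserted convergence. The functions involved are convex and $F$-Lipschitz in $\theta$. So $\Lambda$ is convex, and one null set serves for all $\theta$.

It remains to prove that $\Lambda$ is $C^1$. Let $A_0'$ be the derivative of $A_0$ in $\theta$, and put
\[
G_l(\theta)=\frac{\nu_l(A_{1,l}A_0'u_0^\theta)}{\nu_l(A_{0,l}u^\theta_0)}\qquad(l\ge1).
\]
Pointwise $|A_0'u_0^\theta|\le FR_0A_0u_0^\theta$, so $|G_l|\le FR_0$. Apply \eqref{eq:prod}, starting from the tick $t_1$, to the normalisation of
\[
A_0'u_0^\theta+(FR_0+1)A_0u_0^\theta\ \ge\ A_0u_0^\theta .
\]
It shows that $G_l$ converges uniformly in $\theta$ to a continuous function $G$. By dominated convergence, $\E G$ is continuous.

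The convex function $\theta'\mapsto j^{-1}\log\nu_j(A_{0,j}(\theta')u_0^\theta)$ converges to $\Lambda(\theta')\E R$ by \eqref{eq:add}. Its derivative at $\theta'=\theta$ is $j^{-1}\sum_{i<j}G_{j-i}(\theta)\circ\tau^i$, which tends to $\E G(\theta)$ in $L^1$. Hence $\E G(\theta)/\E R$ is a subgradient of $\Lambda$ at $\theta$. A convex function with a continuous selection of subgradients is $C^1$. Finally, $q_0=0$ and $G(0)=\sum_{l<R_0}\eta_{\sg^l\om,\infty}(f_{\sg^l\om})=0$, so $\Lambda(0)=\Lambda'(0)=0$. \qed

\subsection{Proof of Theorem \ref{C}(2)}
We first show that $\Lambda(\theta)>0$ for $\theta\ne0$. If $\Lambda(\theta)=0$, then $\Lambda(\theta/2)=0$ by convexity, so $q=q_\theta-2q_{\theta/2}$ has mean zero. Since $\Gamma$ is tempered, there is $l$ such that
\[
E''=\{\om\in E':Q_0=0,\ 4b\,\Gamma_{\sg^{l+1}\om}\kappa^l\le\tfrac12\}
\]
has positive measure. By Atkinson's theorem \cite{Atk}, the Birkhoff sums of an integrable mean zero function over an ergodic map almost surely return infinitely often to every neighbourhood of $0$. We apply this to the first return of $\tau$ to $E''$. For a.e.\ $\om\in E''$ we get infinitely many $j$ with $\tau^j\om\in E''$ and $|\sum_{i<j}q\circ\tau^i|\le1$.

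For these $j$ put $n=t_j+l$ and $Y=e^{\theta S_{\om,n}f/2}$. By \eqref{eq:hor}, \eqref{eq:norm} and the first equality in \eqref{eq:add},
\[
\nu_{\om,n}(Y^2)\le C\,\nu_{\om,n}(Y)^2,
\]
with $C$ independent of $j$. The Paley--Zygmund and Markov inequalities show that $\frac12\le Y/\nu_{\om,n}(Y)\le8C$ with probability at least $1/(8C)$. This confines $S_{\om,n}f$ to an interval of fixed length, contrary to \eqref{eq:nd}.

Fix $\theta_1\in(0,\theta_0)$, and put
\[
\delta_0=\min\big(\Lambda'(\theta_1),-\Lambda'(-\theta_1)\big)>0,\qquad c(\delta)=\max_{|\theta|\le\theta_1}(\theta\delta-\Lambda(\theta)).
\]
The function $c$ is continuous and nonnegative, and $c(0)=0$. For $|\delta|<\delta_0$ the maximisers are the solutions of $\Lambda'(\theta)=\delta$. Distinct $\delta$ therefore have no common maximiser, so $c$ is strictly convex.

We finish with the usual G\"artner--Ellis argument. Let $N_n\ge n$ and $0\le\delta<\delta_0$. Chebyshev's inequality gives
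\[
\limsup_{n\to\infty}\frac1n\log\zeta_{\om,N_n}(S_{\om,n}f>n\delta)\le-c(\delta).
\]
For $\delta'\in(\delta,\delta_0)$ choose $\theta$ with $\Lambda'(\theta)=\delta'$, and tilt $\zeta_{\om,N_n}$ by $e^{\theta S_{\om,n}f}$. Since $\Lambda$ is differentiable at $\theta$, Chebyshev's inequality shows that $S_{\om,n}f/n\to\delta'$ in probability under the tilted measures. Undoing the tilt, the lower limit is at least $-\theta\delta'+\Lambda(\theta)=-c(\delta')$. Let $\delta'\downarrow\delta$. As the sequence $N_n$ was arbitrary, \eqref{eq:F} follows. \qed

\end{document}
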